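# The discrimination of massive and massless modes in gravitational wave astronomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well laser interferometers can tell the massive scalar mode of $f(R)$ theories and scalar tensor gravity from massless gravitational waves when the source directions are unknown. A planar detector cannot do so from its response at any given frequency. We construct a laser-noise-free array of $N$ stations whose response to the massive mode is proportional to the squared mass, up to an explicit remainder. Its response to every massless wave, from every direction, is at most $e^{-cN\log N}$. We prove that no network of bounded size with comparable gain beats this law, apart from the constant $c$. For a purely scalar background and stable lasers, we also show that four stations are necessary and sufficient to determine the mass exactly, whatever the distribution of the sources on the sky.

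## 1 Introduction

Since the event GW150914 [1], gravitational waves (GWs) have been a working tool for testing general relativity [2]. Among its alternatives, $f(R)$ theories and scalar tensor gravity (STG) keep the two tensor modes massless and add a scalar mode, whose mass $m$ may be nonzero. The usual dispersion bounds concern the tensor modes, so they do not measure $m$.

Corda [3] proposed to separate massive from massless scalar modes through the frequency and angular dependence of the response of one interferometer. The response to scalar waves had been studied in [4, 5]. Błaut obtained it for massive waves at all frequencies [6], and also treated general polarizations [7].

Knowing the response does not settle the question, because a change of mass may be compensated by a change of the sources. Existing methods avoid this difficulty through further information. Nishizawa and Hayama [8] measure the mass of a stochastic background by assuming that it is isotropic. Recent work on non-relativistic fields uses null channels tuned to a source direction [9], in the tradition of [10], or the orbital motion of the detector [11]. Tetrahedral constellations have been proposed for polarization measurements [12].

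Here nothing is assumed about the sky. We call a normalized linear combination of laser links a *channel*. Its *gain* $s$ is its largest response to a massive scalar wave of given mass and unit amplitude. Its *leakage* $\varepsilon$ is its largest response to a massless wave, tensor or scalar, of unit amplitude. The new results, derived in Section 2, are the following.

* For a planar network, every massive plane wave gives exactly the same data as a massless wave from another direction.
* An explicit array of Michelson interferometers has the response (11), which selects massive modes and rejects massless ones over the whole sky at once. Conversely, every channel of $N$ stations in a ball of radius $R$ obeys $\varepsilon\ge(cs/N^3)^{4N}$, where $c>0$ depends only on $\omega R$. Together, these show that the least leakage at polynomially small gain is $e^{-\Theta(N\log N)}$. This is our main result.
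* The cross-spectra of a regular tetrahedron of side $L$ determine the mass of a scalar background exactly, for every sky distribution and for $0<\omega L\le\sqrt3\,\pi/2$. Three stations do not suffice. Neither does any finite network that uses only laser-noise-free channels.

Some tools come from other fields. Averaging over a ring to obtain a Bessel function is Aki's idea in seismology [13]. Our array acts as a finite-difference stencil for the Helmholtz equation. Lattice stencils cannot be free of dispersion error in more than one dimension [14], and optimized ones are given in [15]. The clustering and interpolation in our lower bound are related to moment comparison inequalities [16, 17]. To our knowledge, the three results above are not in this literature.

## 2 Discrimination of the scalar mass through the response of interferometers

We set the speed of light and $\hbar$ to one and work to first order in the waves. The angular frequency $\omega>0$ is fixed, and a factor $e^{-i\omega t}$ is understood. The stations fall freely and, without waves, rest at points $\mathbf x_a$. Eqs. (1)–(3) and (6) are known [5–7], and we recall them to fix the notation.

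In $f(R)$ theories and STG, the linearized vacuum metric can be written as

$$
ds^2=\left[(1+2\sigma)\eta_{\mu\nu}+h^{TT}_{\mu\nu}\right]dx^\mu dx^\nu,\qquad (\Box-m^2)\sigma=0 .\tag{1}
$$

A scalar plane wave of unit amplitude is $\sigma=e^{i\omega\boldsymbol\kappa\cdot\mathbf x}$, with $|\boldsymbol\kappa|=v=\sqrt{1-m^2/\omega^2}$.

Let station $a$ send light to station $b$, at distance $L$ in the direction $\mathbf u$. A conformal factor leaves the covariant photon momentum constant. The stations obey $\ddot{\mathbf x}=-\nabla\sigma$, so $\dot{\mathbf x}=\boldsymbol\kappa\sigma$. Each measures a frequency proportional to $1-\sigma-\mathbf u\cdot\dot{\mathbf x}$. The fractional frequency shift of the link is therefore

$$
y_{ab}=(1+\mathbf u\cdot\boldsymbol\kappa)\left(e^{i\omega L}E_a-E_b\right),\qquad E_a=e^{i\omega\boldsymbol\kappa\cdot\mathbf x_a}.\tag{2}
$$

For any polarization, with spatial amplitude $h$ in the synchronous gauge, one has [6, 7]

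$$
y_{ab}=\frac{\mathbf u\cdot h\mathbf u}{2(1-\mathbf u\cdot\boldsymbol\kappa)}\left(e^{i\omega L}E_a-E_b\right).\tag{3}
$$

Eq. (2) is the case $h=2(1-\boldsymbol\kappa\boldsymbol\kappa^T)$.

By a *massless wave* we mean one with $|\boldsymbol\kappa|=1$ and $h\boldsymbol\kappa=0$, that is, any mixture of the two tensor modes and the breathing mode. Its amplitude is half the operator norm of $h$. For unit amplitude, $|\mathbf u\cdot h\mathbf u|\le2[1-(\mathbf u\cdot\boldsymbol\kappa)^2]$, so $|y_{ab}|\le4$.

A channel is a sum $\sum c_{ab}y_{ab}$ with $\sum|c_{ab}|\le1$, so that it does not amplify the noise of the links. The weights may depend on $\omega$, which covers time-delay interferometry [18]. By eq. (2), the response to scalar waves has the form

$$
H(\boldsymbol\kappa)=\sum_a(\alpha_a+\boldsymbol\beta_a\cdot\boldsymbol\kappa)\,e^{i\omega\boldsymbol\kappa\cdot\mathbf x_a},\qquad \sum_a|\alpha_a|\le2,\quad\sum_a|\boldsymbol\beta_a|\le2 .\tag{4}
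$$

Laser noise enters a link in the same way as the term $1$ in $1+\mathbf u\cdot\boldsymbol\kappa$. Hence a channel is laser-noise-free exactly when all the $\alpha_a$ vanish. The gain and the leakage are

$$
s=\max_{|\boldsymbol\kappa|=v}|H(\boldsymbol\kappa)|,\qquad
\varepsilon=\sup_{\text{unit massless waves}}\Big|\sum c_{ab}y_{ab}\Big| .\tag{5}
$$

Any superposition of massless waves, coherent or not, gives an output of at most $\varepsilon$ times the sum of their amplitudes.

Consider a Michelson interferometer with corner $a$ at the origin and orthogonal arms of length $L$ along $\mathbf u$ and $\mathbf u'$. A round trip is $e^{i\omega L}y_{ab}+y_{ba}$. One quarter of the difference of the two round trips is a laser-noise-free channel, with response

$$
H_{\rm Mi}=\tfrac12e^{i\omega L}\left[\Phi(\mathbf u\cdot\boldsymbol\kappa)-\Phi(\mathbf u'\cdot\boldsymbol\kappa)\right],\qquad \Phi(x)=x\left(\cos\omega L-e^{i\omega Lx}\right).\tag{6}
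$$

We use this in place of eq. (59) of [3]. As printed, that expression contains neither $m$ nor $v$ and yet differs from the massless response, so it cannot have the right massless limit.

**Planar networks.** Suppose that all the stations lie in the plane $x_3=0$. Then eq. (3) involves only $\kappa_1,\kappa_2$ and the components $h_{ij}$ with $i,j\le2$. Given a wave with $|\boldsymbol\kappa|<1$, put

$$
\mathbf n=\left(\kappa_1,\kappa_2,\sqrt{1-\kappa_1^2-\kappa_2^2}\right).
$$

Since $n_3>0$, we can define a symmetric $h'$ by

$$
h'_{ij}=h_{ij},\qquad h'_{i3}=-\frac1{n_3}\sum_{j\le2}h_{ij}n_j,\qquad h'_{33}=-\frac1{n_3}\sum_{i\le2}h'_{i3}n_i\qquad(i,j\le2).
$$

Then $h'\mathbf n=0$, and the massless wave $(\mathbf n,h')$ gives the same signal in every link. For the scalar mode, $h'=2(1-\mathbf n\mathbf n^T)$ is a breathing wave of the same amplitude. This gives our first result.

> **Result 1.** In a planar network, every massive plane wave, of any polarization and frequency, is reproduced exactly by a massless wave. In particular, every planar channel has $\varepsilon\ge s$.

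Thus the method proposed in [3] needs further information, such as a known direction or a direction common to several frequencies. To dispense with it, we must leave the plane.

**A channel for massive modes.** Choose an integer $p\ge1$ and a spacing $d$ with $\chi=\omega d\le1$. We use $4p+3$ translated copies of the interferometer (6):

* $2p+2$ copies have their corners equally spaced on the circle of radius $d$ about the origin in the plane $x_3=0$;
* $2p+1$ copies have their corners at $(0,0,ld)$, with $|l|\le p$.

To define the weights, expand

$$
J_0\!\left(\sqrt{\chi^2-4\arcsin^2\!\sqrt\tau}\right)=\sum_{j\ge0}g_j\tau^j,\qquad
b_l=(-1)^l\sum_{j=|l|}^{p}\frac{g_j}{4^j}\binom{2j}{j+l}.\tag{7}
$$

The Taylor coefficients of $4\arcsin^2\sqrt\tau$ are positive and add up to $\pi^2$. Since $J_0(\sqrt X)=\sum_k(-X/4)^k/k!^2$, it follows that

$$
\sum_l|b_l|\le\sum_j|g_j|\le\sum_k\frac{(1+\pi^2)^k}{4^k\,k!^2}<6.3 .\tag{8}
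$$

We take the mean output of the ring, subtract the outputs on the axis with weights $b_l$, and divide by $8$. By eq. (8) this is a channel. It is laser-noise-free because each copy is.

A translation multiplies the signal of any plane wave by a phase. Hence, for every polarization, the response of the array is that of one interferometer times $T/8$, where

$$
T(\boldsymbol\kappa)=\frac1{2p+2}\sum_{j=1}^{2p+2}e^{i\chi(\kappa_1\cos\phi_j+\kappa_2\sin\phi_j)}-\sum_{|l|\le p}b_le^{il\chi\kappa_3},\qquad\phi_j=\frac{\pi j}{p+1}.\tag{9}
$$

Let $|\boldsymbol\kappa|\le1$ and $\kappa_\perp^2=\kappa_1^2+\kappa_2^2$. We estimate the two terms of eq. (9) separately.

In the Jacobi–Anger expansion of the first term, only the orders divisible by $2p+2$ survive. Using $|J_n(x)|\le(x/2)^n/n!$, we see that this term differs from $J_0(\chi\kappa_\perp)$ by at most

$$
2\sum_{k\ge1}\frac{(\chi/2)^{k(2p+2)}}{[k(2p+2)]!}<0.1\,(\chi/2)^{2p+2}.
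$$

For the second term, put $\tau=\sin^2(\chi\kappa_3/2)\le(\chi/2)^2$. The binomial theorem gives $\sum_lb_le^{il\chi\kappa_3}=\sum_{j\le p}g_j\tau^j$. By eqs. (7) and (8), this differs from $J_0(\chi\sqrt{1-\kappa_3^2})$ by at most $6.3\,\tau^{p+1}$. Therefore

$$
T=J_0(\chi\kappa_\perp)-J_0\!\left(\chi\sqrt{1-\kappa_3^2}\right)+\mathcal E,\qquad|\mathcal E|\le7(\chi/2)^{2p+2}.\tag{10}
$$

The squares of the two Bessel arguments lie in $[0,1]$ and differ by $\chi^2(1-v^2)=m^2d^2$. On this interval, $-\frac{d}{dX}J_0(\sqrt X)=J_1(\sqrt X)/(2\sqrt X)$ lies between $0.22$ and $0.25$. The mean value theorem now gives the response to the scalar mode, for every direction:

$$
\boxed{\;H(\boldsymbol\kappa)=\tfrac18H_{\rm Mi}(\boldsymbol\kappa)\left[\nu\,m^2d^2+\mathcal E\right],\qquad0.22\le\nu(\boldsymbol\kappa)\le0.25 .\;}\tag{11}
$$

For massless waves the two Bessel functions cancel, whatever the polarization. Hence

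$$
\varepsilon\le4\,(\omega d/2)^{2p+2}.\tag{12}
$$

For example, take $\omega d=1/2$ and $p=5$, that is, 23 interferometers. The mass term in the bracket of eq. (11) is then at least $0.055\,m^2/\omega^2$, while $|\mathcal E|<5\times10^{-7}$.

**A bound for every network.** Consider any channel of $N\ge2$ stations in a ball of radius $R$, with gain $s>0$. We do not require it to cancel laser noise, and the stations may be arbitrarily close together. We will imitate the massive wave at all the stations by a massless field of controlled size.

Measure lengths in units of $1/\omega$, so that $|\mathbf x_a|\le r=\omega R$. Define

$$
\Lambda[\psi]=\sum_a\left[\alpha_a\psi(\mathbf x_a)-i\boldsymbol\beta_a\cdot\nabla\psi(\mathbf x_a)\right].
$$

Then $H(\boldsymbol\kappa)=\Lambda[e^{i\boldsymbol\kappa\cdot\mathbf x}]$, and $|H|\le\varepsilon$ on the unit sphere.

*Step 1: choice of axes.* Project along a direction onto the plane orthogonal to it. A given separation is shortened by more than a factor $N$ only for a fraction $1-\sqrt{1-N^{-2}}\le N^{-2}$ of the directions. There are fewer than $N^2$ pairs of stations. So we can choose the axes in such a way that $z=x_1+ix_2$ satisfies

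$$
|z_a-z_b|\ge|\mathbf x_a-\mathbf x_b|/N\quad\text{for all }a,b.\tag{13}
$$

*Step 2: massless test fields.* Consider the operator

$$
\mathcal L=(\kappa_3\partial_{\kappa_1}-\kappa_1\partial_{\kappa_3})+i(\kappa_3\partial_{\kappa_2}-\kappa_2\partial_{\kappa_3}).
$$

On the complex line $\boldsymbol\kappa=(\tau,i\tau,1)$ it equals $d/d\tau$. Therefore

$$
(\mathcal L^jH)(0,0,1)=i^j\Lambda[z^je^{ix_3}].
$$

Each bracket in $\mathcal L$ generates a real rotation and does not raise the degree of a polynomial. Apply Bernstein's inequality on the circles traced by these rotations. For a polynomial $P$ of degree at most $D$, it gives $\|\mathcal LP\|\le2D\|P\|$ in the supremum norm on the unit sphere.

Expanding the exponentials in eq. (4), write $H=\sum_qH_q$, where $H_q$ has degree at most $q+1$ and $\|H_q\|\le4r^q/q!$. Let $j<2N\le D$. We apply Bernstein's inequality to $\sum_{q<D}H_q$ as a whole, and to the remaining terms one by one:

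$$
\|\mathcal L^jH\|\le(2D)^j\Big(\varepsilon+\sum_{q\ge D}\frac{4r^q}{q!}\Big)+\sum_{q\ge D}(2q+2)^j\frac{4r^q}{q!}.
$$

Now $[(q+1)/D]^j\le e^{q+1}$ and $\sum_{q\ge D}(er)^q/q!\le e^{e^2r-D}$. It follows that

$$
\left|\Lambda[z^je^{ix_3}]\right|\le(2D)^{2N}\left(\varepsilon+8e^{1+e^2r-D}\right)\qquad(j<2N\le D).\tag{14}
$$

A half turn about the $x_1$ axis gives the same bound for $\Lambda[\bar z^je^{-ix_3}]$.

*Step 3: local imitation.* Fix $\boldsymbol\kappa$ with $|\boldsymbol\kappa|=v$ and $|H(\boldsymbol\kappa)|=s$. Let $0<\delta\le1/2$ and $\eta=\delta/(2N^2)$. Let $\Omega$ be the union of the closed discs of radius $\eta$ centred at the $z_a$.

Each connected component of $\Omega$ has diameter at most $2N\eta$. By eq. (13), the stations that project into it are within $\delta$ of one another. In each component choose one station $\mathbf x_*$, and define there

$$
\begin{aligned}
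F_+(z)&=\tfrac12e^{i\boldsymbol\kappa\cdot\mathbf x_*-ix_{*3}}\left[1+\kappa_3+i(\kappa_1-i\kappa_2)(z-z_*)\right],\\
F_-(\bar z)&=\tfrac12e^{i\boldsymbol\kappa\cdot\mathbf x_*+ix_{*3}}\left[1-\kappa_3+i(\kappa_1+i\kappa_2)(\bar z-\bar z_*)\right].
\end{aligned}
$$

These satisfy $|F_\pm|\le2$. The field $\psi=F_+e^{ix_3}+F_-e^{-ix_3}$ has the same value and gradient as $e^{i\boldsymbol\kappa\cdot\mathbf x}$ at $\mathbf x_*$. Within distance $\delta$ of $\mathbf x_*$, its first two derivatives are bounded by an absolute constant. With the bounds in eq. (4), this gives

$$
\left|H(\boldsymbol\kappa)-\Lambda[\psi]\right|\le C_0\delta\tag{15}
$$

for an absolute constant $C_0\ge4$.

*Step 4: joining the components.* Put $\Pi(z)=\prod_a(z-z_a)^2$. Hermite's formula

$$
P_+(z)=\frac1{2\pi i}\oint_{\partial\Omega}\frac{F_+(z')}{\Pi(z')}\,\frac{\Pi(z')-\Pi(z)}{z'-z}\,dz'
$$

defines a polynomial of degree less than $2N$. It has the same value and derivative as $F_+$ at every $z_a$.

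The contour has length at most $2\pi N\eta$, and $|\Pi|\ge\eta^{2N}$ on it. The last fraction telescopes into $2N$ products of linear factors. So its coefficients, as a polynomial in $z$, have absolute values adding up to at most $2N(2r+1)^{2N}$. For $P_+$ the corresponding sum is therefore at most $2\delta[(2r+1)/\eta]^{2N}$.

Construct $P_-(\bar z)$ from $F_-$ in the same way. Then $\Lambda[\psi]=\Lambda[P_+e^{ix_3}+P_-e^{-ix_3}]$, and eqs. (14) and (15) give

$$
s\le C_0\delta+4\delta\left[\frac{2(2r+1)D}{\eta}\right]^{2N}\left(\varepsilon+8e^{1+e^2r-D}\right).
$$

Since $s\le4$, we may choose $\delta=s/(2C_0)$. For every integer $D\ge2N$ we obtain

$$
1\le\left[\frac{8C_0(2r+1)N^2D}{s}\right]^{2N}\left(\varepsilon+8e^{1+e^2r-D}\right).\tag{16}
$$

Letting $D\to\infty$ shows that $\varepsilon>0$.

If $\varepsilon<1$, write $\varepsilon=e^{-2N\lambda}$ and take $D=\lceil2N(1+\lambda)+e^2r+4\rceil$. The last factor in eq. (16) is then at most $2\varepsilon$. Hence, with $C_1$ depending only on $r$,

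$$
e^\lambda\le C_1N^3(1+\lambda)/s .\tag{17}
$$

Using $1+\lambda\le2e^{\lambda/2}$, we find

$$
\varepsilon\ge\left(\frac{c\,s}{N^3}\right)^{4N},\qquad c=c(\omega R)>0 .\tag{18}
$$

If $\varepsilon\ge1$, eq. (18) holds trivially once $c\le1$.

**The optimal law.** Fix $\omega$, $R$ and $0<m<\omega$. In the array above, take $L=R/2$ and $d=R/(2p)$, with $p$ large enough that $\omega d\le1$. It then has at most $12p+9$ stations, all in a ball of radius $R$.

The function $\Phi$ in eq. (6) is analytic and not constant, so $H_{\rm Mi}$ does not vanish identically on $|\boldsymbol\kappa|=v$. By eq. (11), the gain is at least a positive constant times $p^{-2}$ for large $p$. By eq. (12), the leakage is at most $4(\omega R/4p)^{2p+2}$.

Conversely, if $s\ge N^{-\gamma}$, eq. (17) gives $\lambda\le(\gamma+3+o(1))\log N$. Taking $p=\lfloor(N-9)/12\rfloor$ in the construction, we arrive at the main result of this paper.

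> **Result 2.** Fix $\omega$, $R$, $0<m<\omega$ and $\gamma>2$. Let $\varepsilon_N$ be the infimum of the leakage over all channels of at most $N$ stations in a ball of radius $R$ with gain at least $N^{-\gamma}$. Then
> $$
> \frac16\le\liminf_{N\to\infty}\frac{\log(1/\varepsilon_N)}{N\log N}\le\limsup_{N\to\infty}\frac{\log(1/\varepsilon_N)}{N\log N}\le2\gamma+6 .\tag{19}
> $$
> The first inequality is achieved with the laser-noise-free array (11).

Equivalently, the number of stations needed to reach leakage $\varepsilon$ at such gain is of order $\log(1/\varepsilon)/\log\log(1/\varepsilon)$. A condition on the gain is needed because shrinking an array reduces its gain and its leakage together.

**An exact determination with four stations.** By eq. (18), no linear channel separates massive from massless modes exactly. Correlations can do so.

Consider a stationary scalar background of a single mass, with uncorrelated waves from different directions. Its cross-spectra are $\int y_{ab}\,\overline{y_{a'b'}}\,d\mu(\boldsymbol\kappa)$, where $\mu$ is an unknown, nonzero, finite positive measure on $|\boldsymbol\kappa|=v$. A single source is included. We assume here that there are no tensor waves at this frequency. We also assume that the instrumental noise, including laser noise, is negligible or has known spectra that have been subtracted.

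Place four stations on a regular tetrahedron of side $L$. Put $\theta=\omega L$, $C=\cos\theta$ and $S=\sin\theta$, with $0<\theta\le\sqrt3\,\pi/2$. Let $x_{ab}$ be the component of $\boldsymbol\kappa$ along the edge from $a$ to $b$. By eq. (2),

$$
\zeta_{ab}\equiv\frac{y_{ab}-e^{-i\theta}y_{ba}}{2i}=(Sx_{ab}-iC)E_a+iE_b .\tag{20}
$$

Let $\langle\cdot\rangle$ denote the real part, integrated against $\mu$ and averaged over the 24 ways of labelling the vertices $a,b,c,d$. We use the six measured quantities

$$
(I_1,\dots,I_6)=\left\langle\zeta_{ab}\left(\bar\zeta_{ab},\ \bar\zeta_{ba},\ \bar\zeta_{ac},\ \bar\zeta_{cb},\ \bar\zeta_{bc},\ \bar\zeta_{cd}\right)\right\rangle .
$$

To evaluate them, put $\xi_1=x_{ab}$ and $\xi_2=x_{cd}$. Let $\xi_3$ be the component of $\boldsymbol\kappa$ from the midpoint of $ab$ towards that of $cd$. These three components are orthogonal, and

$$
x_{ac}=\frac{\xi_1-\xi_2}2+\frac{\xi_3}{\sqrt2},\qquad x_{ad}=x_{ac}+\xi_2,\qquad x_{bc}=x_{ac}-\xi_1,\qquad x_{bd}=x_{ad}-\xi_1 .
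$$

Define

$$
W=\langle1\rangle,\qquad Q=\langle\cos\theta\xi_1\rangle,\qquad K=\langle\xi_1\sin\theta\xi_1\rangle,\qquad X_j=\langle\xi_j^2\cos\theta\xi_1\rangle .
$$

Tetrahedral symmetry gives $\langle x_{ab}^2\rangle=2\langle x_{ab}x_{ac}\rangle=v^2W/3$. The dispersion relation gives $X_1+X_2+X_3=v^2Q$.

Now expand each product with eq. (20). In a term involving two different stations, relabel the vertices so that the phase is $E_b\bar E_a=e^{i\theta\xi_1}$. Terms linear in the $x$'s have imaginary coefficients, and the others have real ones. Exchanging $a$ and $b$ reverses only $\xi_1$, and exchanging $c$ and $d$ reverses only $\xi_2$. Hence only the moments just defined survive, and

$$
\begin{aligned}
I_1&=(1+C^2+S^2v^2/3)W-2CQ-2SK,\\
I_2&=-2CW+(1+C^2)Q+2CSK-S^2X_1,\\
I_3&=(C^2+S^2v^2/6)W+(1-2C)Q-SK,\\
I_4&=W+(C^2-2C)Q+(C-2)SK+\tfrac14S^2(2X_3+X_2-X_1),\\
I_5&=-CW+(1-C+C^2)Q+\tfrac12(3C-1)SK-\tfrac12S^2X_1,\\
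I_6&=(1-C)^2Q+(C-1)SK+\tfrac14S^2(2X_3-X_2-X_1).
\end{aligned}\tag{21}
$$

Put $k(w)=(1+C)w/3-C$. By eq. (21), the following four measured combinations take the values shown:

$$
\begin{aligned}
A&\equiv\frac{I_1-2I_3}{1-C}=(1+C)W-2Q,\\
B&\equiv\frac{I_2-2I_5}{1-C}=SK-(1-C)Q,\\
U&\equiv\frac{I_1+2B-A}{1-C}=k(v^2)\,W,\\
V&\equiv\frac{3I_4-I_6-\frac32I_2+(5+C)B-3A}{S^2}=\left(v^2-\tfrac32\right)Q .
\end{aligned}\tag{22}
$$

From them we form the quadratic polynomial

$$
\mathcal Q(w)=(9-6w)\left[k(w)A-(1+C)U\right]-12\,k(w)V .\tag{23}
$$

Substituting eq. (22), it factorizes:

$$
\mathcal Q(w)=(w-v^2)\,G(w),\qquad G(w)=(1+C)^2(3-2w)W+12\,k(w)Q .\tag{24}
$$

It remains to show that $G>0$ on $[0,1]$. For $\theta\le\pi$, the function $\cos(\theta\sqrt\tau)$ is convex on $0\le\tau\le1$. Jensen's inequality then gives

$$
W\ge Q\ge W\cos(\theta v/\sqrt3)\ge0 .
$$

Since $G$ is affine in $w$ and in $Q$, it is enough to check the four corners $(w,Q)=(0,0)$, $(0,W)$, $(1,0)$ and $(1,W)$. There $G/W$ equals, respectively,

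$$
3(1+C)^2,\qquad3(1-C)^2,\qquad(1+C)^2,\qquad(1-C)(5-C).
$$

All four are positive.

The assumption on the lasers cannot simply be dropped. Take any finite network, with any finite set of laser-noise-free channels $H_i$, and put $\Gamma_{ij}(\boldsymbol\kappa)=H_i\bar H_j$. Since all the $\alpha_a$ vanish, every real linear functional of the Hermitian matrix $\Gamma$ has the form

$$
\sum_{\boldsymbol\Delta}P_{\boldsymbol\Delta}(\boldsymbol\kappa)\,e^{i\omega\boldsymbol\kappa\cdot\boldsymbol\Delta},
$$

with distinct vectors $\boldsymbol\Delta$ and *homogeneous* quadratic polynomials $P_{\boldsymbol\Delta}$.

Suppose that this sum vanishes on the unit sphere. By analyticity it vanishes on the complex quadric $\boldsymbol\kappa\cdot\boldsymbol\kappa=1$. In particular it vanishes on each line $\mathbf n+\tau(\mathbf e+i\mathbf e')$, where $\mathbf n,\mathbf e,\mathbf e'$ are real and orthonormal. For almost every $\mathbf n$, the numbers $(\mathbf e+i\mathbf e')\cdot\boldsymbol\Delta$ are distinct. Exponentials with distinct exponents are independent over the polynomials, so $P_{\boldsymbol\Delta}(\mathbf n)=0$. By continuity and homogeneity, every $P_{\boldsymbol\Delta}$ is zero.

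It follows that every $\Gamma(\boldsymbol\kappa)$ lies in the real span of the matrices $\Gamma(\mathbf n)$ with $|\mathbf n|=1$. The map $\rho\mapsto\int\rho\,\Gamma(\mathbf n)\,d\mathbf n$, defined on real continuous functions, is onto this span, because a functional that annihilates its range annihilates every $\Gamma(\mathbf n)$. The span is finite-dimensional, so the map has a bounded right inverse. Hence, for all $v$ close enough to $1$,

$$
\int\Gamma(v\mathbf n)\,d\mathbf n=\int\left[1+\rho_v(\mathbf n)\right]\Gamma(\mathbf n)\,d\mathbf n,\qquad\sup|\rho_v|<1 .\tag{25}
$$

The left side describes an isotropic massive background. The right side describes a massless background with positive intensity. Since any three stations are coplanar, Result 1 completes the following statement.

> **Result 3.** For a regular tetrahedron with $0<\omega L\le\sqrt3\,\pi/2$, and for every sky distribution of a scalar background as above, the measured polynomial (23) has exactly one root $w_0$ in $[0,1]$. The mass is $m=\omega\sqrt{1-w_0}$. No network of three stations determines the mass for every sky from its cross-spectra at one frequency. Neither does any finite network that uses only laser-noise-free channels.

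## 3 Concluding remarks

The dependence of a response function on the mass is not enough to make the mass observable. In a planar detector it is absorbed exactly by the source direction. With laser-noise-free correlations, a small enough mass is absorbed exactly by anisotropy.

Our results concern static networks of freely falling point masses, to first order in the waves. They do not include screening or orbital motion, and they are not sensitivity forecasts for existing instruments. The gain of the array falls as $N^{-2}$ at fixed size, so it needs a correspondingly stronger signal. The order $N\log N$ in eq. (19) is sharp, but we have not determined the constant between $1/6$ and $2\gamma+6$. The tetrahedral formula requires a purely scalar background and controlled laser noise, while the array requires neither.

In summary, the array (11) responds to massive modes while rejecting all massless waves, whatever their directions, polarizations and waveforms. Its rejection has the best possible order in the number of stations. For scalar backgrounds, four stations give the mass exactly, and four is the minimum.
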